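\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\m}{\mathfrak m}
\newcommand{\ep}{\epsilon}
\newcommand{\fl}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\ce}[1]{\left\lceil #1 \right\rceil}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Pic}{Pic}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{definition}[equation]{Definition}

\begin{document}
\title[The embedding dimension in arbitrary genus]{The embedding dimension of general weighted homogeneous surface singularities of arbitrary genus}
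\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14B05, 32S25; Secondary 14J17, 14H51}
\keywords{Surface singularities, Seifert invariants, embedding dimension, section rings of $\Q$--divisors, maximal rank}

\begin{abstract}
For arbitrary Seifert invariants we determine the number of generators in each degree, and so the embedding dimension, of the general weighted homogeneous surface singularity with these invariants. There is no restriction on the genus or the self--intersection of the central curve, or on the legs. The formula follows from a maximal rank theorem for sums of multiplication maps with base points on a general curve. We deduce closed formulae and the asymptotics in the genus. We also treat $\Q$--Gorenstein structures, multigraded rings, and singularities without $\C^*$--action which are resolved by one curve.
\end{abstract}

\maketitle

\section{Introduction}

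Let $(X,o)$ be a complex normal surface singularity with a good $\C^*$--action, $G_X$ its graded coordinate ring, and $\m_X$ the ideal of elements of positive degree. A minimal homogeneous system of generators of $G_X$ has $Q(l):=\dim(\m_X/\m_X^2)_l$ members of degree $l$. We write
$$P_{\m_X/\m_X^2}(t)=\sum_{l\ge1}Q(l)\,t^l,$$
so that the embedding dimension $e.d.(X,o)$ is the value at $t=1$. The link is a Seifert manifold with invariants $(g,b_0,(\alpha_i,\omega_i)_{i=1}^\nu)$, where $g$ and $-b_0$ are the genus and the self--intersection of the central curve. Its orbifold Euler number is $e=-b_0+\sum_i\omega_i/\alpha_i<0$.

The problem of computing $P_{\m_X/\m_X^2}$ from these invariants goes back to Wagreich and VanDyke \cite{wa2,wa,vd}. N\'emethi and Okuma \cite{NO} studied rational homology sphere links, that is, $g=0$. They proved that the polynomial is topological if $\nu\le5$, if $b_0\ge\nu$, and in some other families, and that it can jump when $\nu=6$; see also O'Dorney \cite{od}. In positive genus exact answers are known for particular classes of rings. These include the case of large $b_0$ \cite{vd}, the (log) canonical rings of orbifold curves \cite{wa2,VZB}, and the rings of effective $\Q$--divisors supported in at most two points of an elliptic curve \cite{CFO}. The authors of \cite{CFO} remark that they expect no nice answer for divisors of small degree on curves of higher genus.

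Because of the jumps, no formula in the Seifert invariants can hold for every $X$. However, the singularities with given Seifert invariants form an irreducible family, so the link does determine the polynomial of the \emph{general} member. We compute it in all cases.

For $l\ge1$ put
$$s_l:=lb_0-\sum_i\ce{l\omega_i/\alpha_i},\qquad h_l:=\max(0,s_l+1-g).$$
Fix $l$, and let $\Lambda_l$ be the set of integers $1\le a\le l/2$ with $h_a>0$ and $h_{l-a}>0$. For $a\in\Lambda_l$ set
\begin{align*}
S_a&:=\{\,i\ |\ \ce{a\omega_i/\alpha_i}+\ce{(l-a)\omega_i/\alpha_i}>\ce{l\omega_i/\alpha_i}\,\},\\
w_a&:=h_ah_{l-a}\ \text{ if } a<l/2,\qquad w_a:=h_a(h_a+1)/2\ \text{ if } a=l/2.
\end{align*}
Finally, define
$$\rho(l):=\min\Big\{\ \sum_{a\in I_0}w_a+\sum_{j=1}^k\Big(h_l-\Big|\bigcap_{a\in I_j}S_a\Big|\Big)\Big\},$$
the minimum over all decompositions $\Lambda_l=I_0\sqcup I_1\sqcup\dots\sqcup I_k$ with $k\ge0$ and $I_1,\dots,I_k$ non--empty.

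\vspace{2mm}

\noindent{\bf Theorem.} {\it Let $(X,o)$ be general among the weighted homogeneous singularities with any given Seifert invariants.

\vspace{1mm}

(A) \ $Q(l)=h_l-\rho(l)$ for every $l\ge1$ (Theorem \ref{th:main}).

\vspace{1mm}

(B) \ If $b_0\ge\nu+g$, this reduces to a closed formula in the continued fractions of the legs (Theorem \ref{th:closed}).

\vspace{1mm}

(C) \ If $b_0$ and the legs are fixed and $g\to\infty$, then (Theorem \ref{th:asy})
$$e.d.(X,o)=\frac{g^2}{2|e|}+\frac34\Big(\frac{12}{e^2}\Big)^{1/3}g^{4/3}+O(g).$$}

Formula (A) also holds for all but finitely many $\Q$--Gorenstein structures over a very general pointed curve of genus $g\geq 2$ (Corollary \ref{cor:QG}), and it has a multigraded version (Theorem \ref{th:multi}). For $\nu=0$ it gives the embedding dimension of every singularity, weighted homogeneous or not, whose exceptional curve and normal bundle are general (Theorem \ref{th:one}).

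Part (A) is a maximal rank statement. The space $(\m_X^2)_l$ is spanned by the images of multiplication maps indexed by $\Lambda_l$. The $a$-th map has a source of dimension $w_a$, and its image has base points indexed by $S_a$. We prove that these are the only constraints on the rank of the sum (Theorem \ref{th:rank}).

Two extreme cases of this rank theorem have earlier sources. For a single symmetric square it is the maximal rank theorem for quadrics through a general non--special curve, due to Ballico and Ellia; see \cite{BE}, and \cite{ba,JP,la} for special curves. For $g=0$ each image is a complete linear system, and the statement is a translation of the GM--MDS theorem of coding theory, proved by Lovett \cite{lo} and by Yildiz and Hassibi \cite{YH}. Its relation to partition formulae appears in \cite{BGM}, and it was extended to general points on arbitrary varieties in \cite{BDG}.

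The new content here is the case of several maps in positive genus. There the images are in general not cut out by vanishing conditions. Moreover, they cannot be moved independently, since all the factors are twisted powers of one line bundle. As is customary in maximal rank problems, we argue by induction on the genus and add a node. The point is that the gluing parameter at the node enters the $a$-th map with exponent $a$. So the different maps react to it at different orders, and this rules out cancellations between them.

\section{Preliminaries}

\subsection{The graded ring}\label{ss:ring}
We fix Seifert invariants as above, with $g\ge0$, $\nu\ge0$, coprime integers $0<\omega_i<\alpha_i$, and $e<0$. The $\C^*$--action is regarded as part of the structure of $X$. By Pinkham \cite{pi} (see also \cite{wt}), the rings $G_X$ with these invariants are exactly the rings
\begin{equation}\label{eq:ring}
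G_X=\bigoplus_{l\ge0}H^0(C,L_l),\qquad L_l:=N^l\Big(-\sum_i\ce{l\omega_i/\alpha_i}P_i\Big).
\end{equation}
Here $C$ is a smooth projective curve of genus $g$, $P_1,\dots,P_\nu\in C$ are distinct points, and $N$ is a line bundle of degree $b_0$, the conormal bundle of the central curve. Note that $\deg L_l=s_l\ge l|e|-\nu$.

\begin{lemma}\label{lem:bound}
Let $m$ be the least common multiple of all the $\alpha_i$ subject to $m|e|\ge2g+1$, and put $l_1:=m+(2g+\nu)/|e|$. If $l>l_1$, then $\dim (G_X)_l=h_l$ and $Q(l)=0$ for every $X$.
\end{lemma}
\begin{proof}
We have $L_l=L_m\otimes L_{l-m}$, with $\deg L_m\ge2g+1$ and $\deg L_{l-m}\ge2g$. For such degrees the multiplication of sections is surjective \cite[Theorem 6]{mu}, and $L_l$ is non--special.
\end{proof}

\subsection{General triples}\label{ss:triples}
A \emph{triple of type} $(g,\nu,n)$ is a triple $(C,P,N)$, where $C$ is an integral projective curve of arithmetic genus $g$ with at most nodes, $P=(P_1,\dots,P_\nu)$ consists of distinct smooth points, and $N$ is a line bundle of degree $n$. The stack of such curves is irreducible and the smooth curves are dense in it (\cite{DM} for $g\ge2$; classical for $g\le1$). The stack of triples is smooth over it with irreducible fibres, so it is irreducible too. A statement holds for a \emph{general} triple if it holds on a non--empty Zariski open set. In particular, a general triple has $C$ smooth. We call $X$ general if its triple is.

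A \emph{formal bundle} is a symbol $M=N^a(\sum_iu_iP_i)$ with $a,u_i\in\Z$ and $a\ge1$; we call $a$ its \emph{weight}. It defines a line bundle on every triple, with Euler characteristic
$$\chi_g(M):=an+\sum_iu_i+1-g.$$
For $S\subset\{1,\dots,\nu\}$ we write $M(-S):=M(-\sum_{i\in S}P_i)$. Clearly
\begin{equation}\label{eq:chi}
\chi_g(A\otimes B)=\chi_g(A)+\chi_g(B)+g-1.
\end{equation}

\begin{lemma}\label{lem:nat}
Let $M$ be a formal bundle. On a general triple, $h^0(M)=\max(0,\chi_g(M))$. In particular $H^1(M)=0$ if $\chi_g(M)\ge0$.
\end{lemma}
\begin{proof}
The condition is open, and it holds for a general line bundle of any given degree on a smooth curve. Since $a\ne0$, the map $N\mapsto M$ from $\Pic^n(C)$ to $\Pic^{\deg M}(C)$ is surjective.
\end{proof}

By (\ref{lem:bound}) and (\ref{lem:nat}), a general $X$ has Hilbert series $1+\sum_{l\ge1}h_lt^l$.

\section{Systems of multiplication maps}

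\subsection{The rank theorem}
In the ring (\ref{eq:ring}) we have $L_a\otimes L_{l-a}=L_l(-S_a)$, because $\ce x+\ce y-\ce{x+y}\in\{0,1\}$. For the induction we need a larger class of such configurations.

\begin{definition}\label{def:sys}
A \emph{system} $\cS$ of type $(g,\nu,n)$, or briefly of genus $g$, consists of
\begin{itemize}
\item a formal bundle $L$ with $\chi_g(L)\ge1$, called the \emph{target};
\item a finite set $J=J^c\sqcup J^\times$ of \emph{complete} and \emph{product} members;
\item for each $j\in J$, a set $S_j\subset\{1,\dots,\nu\}$ with $\chi_g(L(-S_j))\ge1$;
\item for each $j\in J^\times$, a factorization $L(-S_j)=A_j\otimes B_j$ into formal bundles of weights $a_j\le b_j$, with $\chi_g(A_j)\ge1$ and $\chi_g(B_j)\ge1$.
\end{itemize}
We require that the weights $a_j$ are pairwise distinct, and that $A_j=B_j$ if $a_j=b_j$. In the latter case $j$ is called \emph{symmetric}.
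\end{definition}

For a product member, $\chi_g(L(-S_j))\ge1$ is automatic by (\ref{eq:chi}).

On a triple we put $W_j:=H^0(L(-S_j))$ for a complete member, and $W_j:=H^0(A_j)\otimes H^0(B_j)$ for a non--symmetric product member. For a symmetric member, $W_j$ is the space of symmetric tensors in $H^0(A_j)\otimes H^0(A_j)$. Multiplication and inclusion define
$$\mu\colon\bigoplus_{j\in J}W_j\longrightarrow H^0(L).$$

Call a triple \emph{regular} for $\cS$ if $H^1$ vanishes for $L$, for $L(-S_j)$ $(j\in J^c)$, and for $A_j,B_j$ $(j\in J^\times)$. By (\ref{lem:nat}) the regular triples form a non--empty open set. Over this set $\mu$ is a map of vector bundles, by cohomology and base change. Let $\rk\cS$ be the rank of $\mu$ on a general triple. By semicontinuity,
\begin{equation}\label{eq:semi}
\rk\mu\le\rk\cS\quad\text{on every regular triple, smooth or nodal.}
\end{equation}

Let $w_j$ be the dimension of $W_j$ on a regular triple, and $w(I):=\sum_{j\in I}w_j$. For non--empty $I\subset J$ put
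$$S_I:=\bigcap_{j\in I}S_j,\qquad c(I):=\chi_g(L)-|S_I|\ge1.$$
The \emph{cost} of a decomposition $J=I_0\sqcup I_1\sqcup\dots\sqcup I_k$, with $k\ge0$ and non--empty \emph{blocks} $I_1,\dots,I_k$, is $w(I_0)+c(I_1)+\dots+c(I_k)$. Let $\rho(\cS)$ be the minimal cost.

\begin{theorem}\label{th:rank}
$\rk\cS=\rho(\cS)$ for every system $\cS$.
\end{theorem}

The proof ends in (\ref{ss:ind}). We begin with two easy facts.

\begin{lemma}\label{lem:easy}
(a) $\rk\cS\le\rho(\cS)$.

(b) If $J\ne\emptyset$ and $w(I)\le c(I)$ for all non--empty $I\subsetneq J$, then $\rho(\cS)=\min(w(J),c(J))$.
\end{lemma}
\begin{proof}
(a) The members of a block $I$ are mapped into $H^0(L(-S_I))$, which has dimension $c(I)$ on a general triple. The members of $I_0$ contribute at most $w(I_0)$.

(b) Any block other than $J$ can be moved into $I_0$ without increasing the cost.
\end{proof}

\subsection{Genus zero}
We use the following result.

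\begin{theorem}[GM--MDS theorem \cite{lo,YH}]\label{th:GM}
Let $T_1,\dots,T_h$ be sets of cardinality $h-1$ such that $|R|+|\bigcap_{r\in R}T_r|\le h$ for every non--empty $R\subset\{1,\dots,h\}$. Then, for general complex numbers $p_i$, the $h$ polynomials $\prod_{i\in T_r}(z-p_i)$ are linearly independent.
\end{theorem}

This is the `algebraic GM--MDS conjecture' proved in \cite{lo}. There it is stated over finite fields, with the $p_i$ as indeterminates. The determinant of the coefficient matrix is therefore a non--zero element of $\Z[p_i]$, which gives the form above.

\begin{proposition}\label{prop:zero}
Theorem (\ref{th:rank}) holds for $g=0$.
\end{proposition}
\begin{proof}
We may assume $J\ne\emptyset$. Put $h=\chi_0(L)$, and identify $H^0(L)$ with the polynomials of degree $<h$ in a coordinate $z$, with $z(P_i)=p_i$. On $\P^1$ the image of every $W_j$ is the whole space $H^0(L(-S_j))$ of multiples of $\prod_{i\in S_j}(z-p_i)$.

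Choose integers $m_j\ge0$ such that $m(I):=\sum_{j\in I}m_j\le c(I)$ for all non--empty $I$, and such that $m(J)$ is maximal. Call $I$ \emph{tight} if $m(I)=c(I)$. By maximality every $j$ lies in a tight set. If $I\cap I'\ne\emptyset$, then $S_{I\cup I'}=S_I\cap S_{I'}$ and $S_{I\cap I'}\supset S_I\cup S_{I'}$, so
$$c(I\cup I')+c(I\cap I')\le c(I)+c(I').$$
Hence the union of two intersecting tight sets is tight. The maximal tight sets therefore partition $J$, and $\rho(\cS)\le m(J)$.

Take $m_j$ copies of each $S_j$, and $h-m(J)\geq 0$ extra copies of the empty set. Enlarge each of these $h$ sets to cardinality $h-1$ by new elements, using no new element twice. Consider a subfamily $R$ with $|R|\ge2$. If it contains an extra set, its intersection is empty. Otherwise its intersection is $S_I$, where $I$ is the set of those $j$ which occur in $R$, and $|R|\le m(I)\le h-|S_I|$. So (\ref{th:GM}) applies, and for general $p_i$ it gives $m(J)$ independent polynomials in the image of $\mu$. Thus $\rk\cS\ge\rho(\cS)$, and (\ref{lem:easy})(a) gives equality.
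\end{proof}

\section{Induction on the genus}

\subsection{Adding a node}\label{ss:node}
Let $\cS$ be a system of type $(g,\nu,n)$ with $g\ge1$. Take a general triple of type $(g-1,\nu+1,n)$, with curve $C'$ and line bundle $N$, and write $p:=P_{\nu+1}$. Let $q\in C'$ be any point different from the $\nu+1$ marked points. Let $C$ be the curve obtained from $C'$ by gluing $p$ and $q$ to a node.

Fix trivializations of the fibres of $N$ at $p$ and $q$. They trivialize the fibres at $p$ and $q$ of every formal bundle $M=N^m(\sum_{i\le\nu}u_iP_i)$, compatibly with products and with the inclusions $M(-S)\subset M$. For $\ep\in\C^*$ glue the two fibres of $N$ by the factor $\ep$. This gives a triple $(C,P,N_\ep)$ of type $(g,\nu,n)$, on which $M$ defines a line bundle $M_\ep$ with
$$H^0(C,M_\ep)=\{f\in H^0(C',M)\ |\ f(p)=\ep^mf(q)\}.$$

Let $M$ be one of the bundles $L$, $L(-S_j)$, $A_j$, $B_j$. We have
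\begin{equation}\label{eq:shift}
\chi_{g-1}(M(-p))=\chi_g(M)\ge1,
\end{equation}
so $H^1(C',M(-p))=0$ by (\ref{lem:nat}). Hence $H^0(C',M)=H^0(C',M(-p))\oplus\C\eta_M$ for a section $\eta_M$ with $\eta_M(p)=1$. For small $\ep\ne0$, the map
\begin{equation}\label{eq:lift}
f\longmapsto f+\frac{\ep^mf(q)}{1-\ep^m\eta_M(q)}\,\eta_M=f+\ep^mf(q)\,\eta_M+O(\ep^{m+1})
\end{equation}
is an isomorphism from $H^0(C',M(-p))$ onto $H^0(C,M_\ep)$. In particular $h^0(M_\ep)=\chi_g(M)$, so $(C,P,N_\ep)$ is regular for $\cS$.

Let $W'_j$ be the space defined on $C'$ like $W_j$, but from the bundle $L(-S_j)(-p)$ if $j\in J^c$, and from $A_j(-p)$ and $B_j(-p)$ if $j\in J^\times$. It has dimension $w_j$. Through (\ref{eq:lift}), the map $\mu$ of the triple $(C,P,N_\ep)$ becomes a map
$$\mu_\ep\colon\bigoplus_jW'_j\longrightarrow H^0(C',L)$$
between fixed spaces. It extends holomorphically to $\ep=0$. The map $\mu_0$ is given by multiplication and inclusion on $C'$, and it does not depend on $q$. By (\ref{eq:semi}),
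\begin{equation}\label{eq:node}
\rk\cS\ \ge\ \rk\mu_\ep\ \ge\ \rk\mu_0\qquad\text{for small }\ep\ne0.
\end{equation}

\subsection{The key lemma}
Under $\mu_0$ all products vanish twice at $p$, so one dimension may be lost in the limit. We recover it from the leading term of a relation.

\begin{lemma}\label{lem:key}
Let $g\ge1$, and assume (\ref{th:rank}) in genus $g-1$. Let $\cS$ be a system of genus $g$ with $J=J^\times\ne\emptyset$ and $S_J=\emptyset$, and put $h:=\chi_g(L)$. Suppose that
$$w(J)\ge h,\qquad\text{and}\qquad w(I)\le c(I)-1\quad\text{for all non--empty }I\subsetneq J.$$
Then $\rk\cS=h$.
\end{lemma}
\begin{proof}
We use the notation of (\ref{ss:node}); all spaces of sections are taken on $C'$. The point $q$ will be chosen in (c).

(a) \emph{The limit.} Let $\cS'$ be the system of genus $g-1$ with target $L(-2p)$, sets $S_j$, and factors $A_j(-p)$, $B_j(-p)$. By (\ref{eq:shift}) and (\ref{eq:chi}) this is a system, and its numerical functions are $w'=w$ and $c'=c-1$. By (\ref{lem:easy})(b) and the theorem in genus $g-1$, its rank is $h-1$. Thus $\mu_0$ has image $H^0(L(-2p))$, and its kernel $K$ has dimension
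$$\kappa:=w(J)-h+1\ge1.$$

(b) \emph{A suitable relation.} Let $k\in J$ be the member with the smallest weight $a_k$, and put $x=\chi_g(A_k)$, $y=\chi_g(B_k)$. Define
$$K'':=\{(\tau_j)\in K\ |\ \tau_k\in H^0(A_k(-p))\otimes H^0(B_k(-2p))\}.$$
We claim that $\dim K''<\kappa$. In each of the following cases, $K''$ is the kernel belonging to another system of genus $g-1$.

\emph{Case 1: $|J|\ge2$.} All the sums $a_j+b_j$ are equal and $a_k$ is strictly minimal, so $a_k<b_k$. If $y=1$, then $H^0(B_k(-2p))=0$ by (\ref{lem:nat}), and $K''$ is the kernel for $\cS'$ with $k$ deleted. In that system $w(I)\le c'(I)$ for all non--empty $I$, so $K''=0$.

If $y\ge2$, modify $\cS'$ by replacing $B_k(-p)$ with $B_k(-2p)$, and $S_k$ with $S_k\cup\{\nu+1\}$. This lowers $w_k$ by $x\ge1$ and $c'(\{k\})$ by $1$, and it changes no other value of $c'$. So (\ref{lem:easy})(b) still applies, and the rank is $\min(w(J)-x,h-1)$. Hence $\dim K''=\max(0,\kappa-x)<\kappa$.

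\emph{Case 2: $J=\{k\}$, not symmetric.} Here $xy\ge h=x+y+g-1$. So $(x-1)(y-1)\ge g\ge1$ and $x,y\ge2$. The system with the single member $L(-3p)=A_k(-p)\otimes B_k(-2p)$ has rank $\min(w_k-x,h-2)$. Hence $\dim K''=\max(0,\kappa-x+1)<\kappa$.

\emph{Case 3: $J=\{k\}$, symmetric.} Here $x(x+1)/2\ge h=2x+g-1$, which forces $x\ge3$. By symmetry, the elements of $K''$ lie in $H^0(A_k(-2p))^{\otimes2}$. The system with the single symmetric member $L(-4p)=A_k(-2p)^{\otimes2}$ has rank $\min(w_k-x,h-3)$. Hence $\dim K''=\max(0,\kappa-x+2)<\kappa$.

(c) \emph{The second point.} Choose $\tau\in K\setminus K''$. Project the second factor of $\tau_k$ to the one--dimensional space $H^0(B_k(-p))/H^0(B_k(-2p))$. The result is a non--zero section of $A_k(-p)$. Choose $q$ outside its zeros and outside the marked points. Evaluating the first factor of $\tau_k$ at $q$ then gives a section
$$\sigma:=\tau_k(q,\cdot)\in H^0(B_k(-p))\setminus H^0(B_k(-2p)).$$

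(d) \emph{The leading term.} We expand $\mu_\ep(\tau)$ by (\ref{eq:lift}). The constant term is $\mu_0(\tau)=0$. For $j\ne k$ we have $b_j\ge a_j>a_k$, so the non--constant terms coming from $\tau_j$ are $O(\ep^{a_k+1})$. Therefore
$$\mu_\ep(\tau)=\delta\,\ep^{a_k}\,\eta_{A_k}\sigma+O(\ep^{a_k+1}),$$
where $\delta=2$ if $k$ is symmetric and $\delta=1$ otherwise. The section $\eta_{A_k}\sigma$ of $L$ has a simple zero at $p$, so it does not lie in $H^0(L(-2p))$.

By (a) there are $v_1,\dots,v_{h-1}$ whose images under $\mu_0$ form a basis of $H^0(L(-2p))$. The $h$ vectors
$$\mu_\ep(v_1),\ \dots,\ \mu_\ep(v_{h-1}),\ \ep^{-a_k}\mu_\ep(\tau)$$
have linearly independent limits as $\ep\to0$. So $\rk\mu_\ep\ge h$ for small $\ep\ne0$, and (\ref{eq:node}) finishes the proof.
\end{proof}

\subsection{Proof of Theorem (\ref{th:rank})}\label{ss:ind}
By (\ref{lem:easy})(a) it suffices to prove $\rk\cS\ge\rho(\cS)$. We use induction on $g$, for all $\nu$ and $n$ at once, starting from (\ref{prop:zero}). For fixed $g\ge1$ we use induction on $|J^\times|$. Call a non--empty set $I\subset J^\times$ \emph{heavy} if $w(I)\ge c(I)$.

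(a) Suppose that there is no heavy set. This includes the case $J^\times=\emptyset$. Let $\cS'$ be the following system of genus $g-1$ with target $L(-p)$. A complete member keeps its set $S_j$. A product member gets the set $S_j\cup\{\nu+1\}$ and the factors $A_j(-p)$, $B_j(-p)$. The map of $\cS'$ is $\mu_0$, so $\rk\cS\ge\rk\cS'=\rho(\cS')$ by (\ref{eq:node}) and induction.

We have $w'=w$, while $c'(I)=c(I)-1$ if $I\subset J^\times$ and $c'(I)=c(I)$ otherwise. In the first case $w(I)\le c'(I)$, as $I$ is not heavy. Hence some decomposition of minimal cost for $\cS'$ has no block contained in $J^\times$. It has the same cost for $\cS$, so $\rho(\cS')\ge\rho(\cS)$.

(b) Otherwise, let $I$ be a heavy set which is minimal under inclusion. Its members, with target $L(-S_I)$ and sets $S_j\setminus S_I$, form a system whose functions $w$ and $c$ are restrictions of the original ones. This system satisfies the hypotheses of (\ref{lem:key}). So on a general triple
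$$\sum_{j\in I}\mu(W_j)=H^0(L(-S_I)).$$
Let $\cS^*$ be obtained from $\cS$ by replacing all the members of $I$ with one complete member $*$, whose set is $S_I$. It has fewer product members, so $\rk\cS=\rk\cS^*=\rho(\cS^*)$.

Every decomposition for $\cS^*$ gives one for $\cS$ of the same cost. Indeed, if $*$ lies in a block, replace it there by $I$. If $*\in I_0$, remove it and make $I$ a new block, noting that $w_*=c(I)$. Hence $\rho(\cS^*)\ge\rho(\cS)$. \qed

\section{The generators of $G_X$}

\subsection{The main formula}
Let $h_l$ and $\rho(l)$ be as in the Introduction.

\begin{theorem}\label{th:main}
For arbitrary Seifert invariants, a general $X$ satisfies
\begin{equation}\label{eq:main}
P_{\m_X/\m_X^2}(t)=\sum_{l\ge1}\big(h_l-\rho(l)\big)\,t^l.
\end{equation}
Moreover, every $X$ with Hilbert series $1+\sum_{l\geq 1} h_lt^l$ satisfies $Q(l)\ge h_l-\rho(l)$ for all $l$.
\end{theorem}
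\begin{proof}
Assume that $X$ has this Hilbert series, as a general $X$ does. If $h_l=0$, then $\Lambda_l=\emptyset$ by (\ref{eq:chi}), and $Q(l)=\rho(l)=0$.

If $h_l>0$, let $\cS_l$ be the system with target $L_l$ and $J=J^\times=\Lambda_l$, with the sets $S_a$ and the factors $L_a$, $L_{l-a}$. The triple of $X$ is regular for $\cS_l$, and the image of $\mu$ is $(\m_X^2)_l$. By (\ref{eq:semi}) and (\ref{th:rank}) we get $Q(l)\ge h_l-\rho(l)$, with equality on a non--empty open set of triples.

For $l>l_1$, this equality and (\ref{lem:bound}) show that $h_l-\rho(l)=0$, which equals $Q(l)$ for every $X$. So only finitely many open conditions are needed.
\end{proof}

\begin{remark}
For $g=0$ the hypothesis on the Hilbert series is automatic. For $g>0$ it cannot be dropped. The cone over a smooth plane quartic has embedding dimension $3$, whereas the general $X$ with $g=3$, $b_0=4$, $\nu=0$ has $P_{\m_X/\m_X^2}(t)=2t+3t^2$.
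\end{remark}

\subsection{$\Q$--Gorenstein structures}
Let $g\ge2$, and put $\gamma:=(2g-2+\sum_i(1-1/\alpha_i))/|e|>0$. By Watanabe's description of the class group and the canonical module \cite{wt}, $X$ is $\Q$--Gorenstein if and only if
$$K_C+\sum_i(1-1/\alpha_i)P_i=\gamma\Big(N-\sum_i(\omega_i/\alpha_i)P_i\Big)\quad\text{in }\Pic(C)\otimes\Q.$$
For fixed $(C,P)$, the solutions $N$ form a coset of the torsion subgroup of the Jacobian. In particular there are infinitely many.

\begin{corollary}\label{cor:QG}
If $g\ge2$ and $(C,P)$ is very general, then (\ref{eq:main}) holds for all but finitely many of the line bundles $N$ for which $X$ is $\Q$--Gorenstein.
\end{corollary}
\begin{proof}
For general $(C,P)$, the formula holds outside a proper closed subset $Z$ of $\Pic^{b_0}(C)$. By Raynaud \cite{ra}, the Zariski closure of a set of torsion points of a complex abelian variety is a finite union of translates of abelian subvarieties. The Jacobian of a very general curve is simple, so $Z$ meets the coset in a finite set.
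\end{proof}

We do not determine the exceptions. They can include the Gorenstein structures, as the plane quartic shows.

\subsection{Multigraded rings}
The rank theorem also applies to torus actions of complexity one in higher dimensions. Let $\Omega$ be the set of lattice points of a strictly convex rational polyhedral cone in $\R^k$. Fix linear forms $\theta_1,\dots,\theta_\nu\colon\Z^k\to\Q$. For line bundles $N_1,\dots,N_k$ of fixed degrees $n_1,\dots,n_k$, consider
$$G=\bigoplus_{u\in\Omega}H^0(C,L_u),\qquad L_u:=N_1^{u_1}\otimes\dots\otimes N_k^{u_k}\Big(-\sum_i\ce{\theta_i(u)}P_i\Big).$$
For $u\ne0$ put $h_u:=\max(0,\deg L_u+1-g)$. Let $\Lambda_u$ be the set of unordered pairs $\{v,u-v\}$ of non--zero, possibly equal, elements of $\Omega$ with $h_v,h_{u-v}>0$. Define $\rho(u)$ as in the Introduction, with $\theta_i(v)$ in place of $a\omega_i/\alpha_i$.

\begin{theorem}\label{th:multi}
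Fix $u\in\Omega\setminus\{0\}$. For general $(C,P,N_1,\dots,N_k)$, the algebra $G$ has exactly $h_u-\rho(u)$ minimal generators of degree $u$.
\end{theorem}
\begin{proof}
Only the finitely many $v\in\Omega\setminus\{0\}$ with $u-v\in\Omega$ matter. For general data these satisfy $h^0(L_v)=h_v$. We may assume $h_u>0$. As in (\ref{lem:easy})(a), the decomposable elements of degree $u$ span a space of dimension at most $\rho(u)$.

Choose an integral linear form $\lambda(v)=\sum_j\lambda_jv_j$ which is positive and injective on this finite set. On a general triple of type $(g,\nu+1,0)$, specialize to $N_j=N^{\lambda_j}(n_jP_{\nu+1})$. Then $L_v$ is a formal bundle of weight $\lambda(v)$, so $h^0(L_v)=h_v$ still holds. The pairs in $\Lambda_u$, each ordered by $\lambda$, form a system. Its rank is $\rho(u)$ by (\ref{th:rank}), and semicontinuity finishes the proof.
\end{proof}

\section{Explicit formulae and examples}

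In this section $X$ is general.

\subsection{When one block is enough}
For $\Lambda_l\ne\emptyset$ put $U_l:=\bigcup_{a\in\Lambda_l}S_a$ and $n_l:=|S_{\Lambda_l}|$. The next statement is a version of \cite[Lemma 6.1.1]{NO} for arbitrary genus.

\begin{proposition}\label{prop:block}
Assume $\Lambda_l\ne\emptyset$.

(a) If $h_l\ge|U_l|$, which is always the case when $\nu\le g+1$, then
$$Q(l)=\max\Big\{h_l-w(\Lambda_l),\ \max_{\emptyset\ne I\subset\Lambda_l}\big(|S_I|-w(\Lambda_l\setminus I)\big)\Big\}.$$

(b) If $h_l\ge|U_l|+g$, then $Q(l)=\max\{h_l-w(\Lambda_l),\,n_l\}$.
\end{proposition}
\begin{proof}
(a) We have $c(I)+c(I')-c(I\cup I')=h_l-|S_I\cup S_{I'}|\ge0$. So merging blocks does not increase the cost, and at most one block is needed. Note also that $h_l\ge g+1$ by (\ref{eq:chi}).

(b) Whether or not $a=l/2$, we have
\begin{equation}\label{eq:w}
w_a\ge h_a+h_{l-a}-1=h_l-|S_a|-g.
\end{equation}
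Thus $w_a\ge|U_l\setminus S_a|$. The set $S_I\setminus S_{\Lambda_l}$ is covered by the sets $U_l\setminus S_a$ with $a\notin I$, so
\begin{equation}\label{eq:cover}
|S_I|-n_l\le\sum_{a\notin I}|U_l\setminus S_a|\le w(\Lambda_l\setminus I).
\end{equation}
Hence the inner maximum in (a) equals $n_l$.
\end{proof}

\begin{example}
Take $g=0$, $b_0=k$, and $k$ legs of each of the types $(2,1)$, $(3,1)$, $(7,1)$. Then $h_{42}=k+1$ and $\Lambda_{42}=\{6,12,18,14,21\}$, and all $w_a=1$. The sets $S_6=S_{12}=S_{18}$, $S_{14}$ and $S_{21}$ are the three groups of legs. So $\rho(42)=\min(3,k+1)$. For $k=2$ we recover the general value $Q(42)=0$ of the jumping family in \cite[Example 8.1.1]{NO}. For $k\ge3$ the map $\mu$ is neither injective nor surjective, although $n_{42}=0$.
\end{example}

\begin{example}
Take $g=1$, $b_0=3$, and two legs of each of the same three types. Then $(h_1,\dots,h_9)=(0,0,1,2,3,6,5,6,7)$. We find $\rho(l)=0$ for $l\le5$, $\rho(6)=1$ and $\rho(7)=2$. In degree $8$ we have $w_3=w_4=3$, and $S_3$, $S_4$ are disjoint pairs, so $\rho(8)=6$. For $l\ge9$ one has $h_l\ge7$, $n_l=0$ and $w_3+w_4\ge h_l$, so $Q(l)=0$ by (\ref{prop:block})(b). Therefore
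$$P_{\m_X/\m_X^2}(t)=t^3+2t^4+3t^5+5t^6+3t^7.$$
\end{example}

\subsection{The case $b_0\ge\nu+g$}
Put $\beta_i:=\alpha_i-\omega_i$. Expand $\alpha_i/\beta_i=[u_1,\dots,u_m]$ as a negative continued fraction with all $u_k\ge2$, and let $r_k$ be the numerator of $[u_1,\dots,u_k]$. Following \cite{wa,NO}, set $f_{\alpha_i,\beta_i}(t):=\sum_{k=1}^mt^{r_k}$.

\begin{theorem}\label{th:closed}
Assume that $r:=b_0-\nu-g\ge0$. Put $\delta=1$ if $r=0$, and $\delta=0$ otherwise. Then
$$P_{\m_X/\m_X^2}(t)=(r+1)\,t+\max\Big\{0,\,g-\binom r2\Big\}\,t^2+\delta g\,t^3+\sum_{i=1}^\nu f_{\alpha_i,\beta_i}(t).$$
\end{theorem}
\begin{proof}
We have $h_l=lr+(l-1)g+1+\sum_i\fl{l\beta_i/\alpha_i}\ge1$. So $Q(1)=r+1$, and $\Lambda_l=\{1,\dots,\fl{l/2}\}$ for $l\ge2$. Moreover, $i\in S_a$ if and only if
$$\fl{a\beta_i/\alpha_i}+\fl{(l-a)\beta_i/\alpha_i}<\fl{l\beta_i/\alpha_i}.$$
By \cite[Proposition 7.2.3]{NO}, for $l\geq 2$ this holds for all $0<a<l$ exactly when $l$ is one of the numerators $r_k$ of $\alpha_i/\beta_i$. Hence $\sum_{l\ge2}n_lt^l=\sum_if_{\alpha_i,\beta_i}(t)$.

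Every $i\in U_l$ has $\fl{l\beta_i/\alpha_i}\ge1$, so $h_l>|U_l|+(l-1)g$. Thus (\ref{prop:block})(b) applies for all $l\ge2$.

Let $l\ge4$. Then (\ref{eq:w}) gives $w_a\ge|U_l\setminus S_a|+g$. Since $\Lambda_l\setminus\{1\}\ne\emptyset$, the first inequality of (\ref{eq:cover}) yields $w(\Lambda_l\setminus\{1\})\ge|S_1|-n_l+g$. Adding $w_1\ge h_l-|S_1|-g$, we get $w(\Lambda_l)\ge h_l-n_l$. So $Q(l)=n_l$.

For $l=2,3$ we have $\Lambda_l=\{1\}$. By (\ref{eq:chi}), $h_l-w_1-n_l$ equals $g-\binom r2$ if $l=2$, and $g-r(h_2-1)$ if $l=3$. Since $h_2-1\ge g$, the last number is $g$ for $r=0$ and is non--positive for $r\ge1$.
\end{proof}

For $g=0$ this is the formula of \cite[Theorem 7.2.9]{NO} for minimal rational singularities. For $g=1$ and $\nu=0$ it gives the familiar values $t+t^2+t^3$, $2t+t^2$ and $b_0t$ $(b_0\geq 3)$ for simple elliptic singularities.

\subsection{Large genus}

\begin{theorem}\label{th:asy}
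Fix $b_0$ and the legs. As $g\to\infty$,
$$e.d.(X,o)=\frac{g^2}{2|e|}+\frac34\Big(\frac{12}{e^2}\Big)^{1/3}g^{4/3}+O(g).$$
\end{theorem}
\begin{proof}
All implied constants depend only on $b_0$ and the legs. We write $y_+=\max(0,y)$. For $g\ge\nu-1$, (\ref{prop:block})(a) gives $Q(l)=(h_l-w(\Lambda_l))_++O(1)$. By (\ref{lem:bound}) only $O(g)$ degrees contribute.

We have $h_a=(|e|a-g)_++O(1)$, and $h_a=0$ unless $|e|a\ge g$. Put $x:=|e|l-2g$. Then $h_l=(g+x)_++O(1)$. Comparing the sum below with $\frac1{2|e|}\int_0^{x_+}y(x-y)\,dy$, we obtain
$$w(\Lambda_l)=\frac12\sum_{a=1}^{l-1}h_ah_{l-a}+O(1+x_+)=\frac{x_+^3}{12|e|}+O(1+x_+^2).$$

The degrees with $x\le0$ therefore contribute $g^2/(2|e|)+O(g)$. Let $x_0:=(12|e|g)^{1/3}$. Since $x^3-x_0^3\ge(x-x_0)x^2$ for $x\ge x_0$, we have $h_l<w(\Lambda_l)$ as soon as $x-x_0$ exceeds a suitable constant. So the degrees with $x>0$ contribute
$$\frac1{|e|}\int_0^{x_0}\Big(g-\frac{x^3}{12|e|}\Big)dx+O(g+x_0^3)=\frac{3gx_0}{4|e|}+O(g).\qedhere$$
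\end{proof}

\section{Singularities without $\C^*$--action}

\subsection{One exceptional curve}
Let $(Y,o)$ be any normal surface singularity with a resolution $\widetilde Y$ whose exceptional set is a single smooth curve $C$, of genus $g$ and self--intersection $-b_0$. Let $N$ be the conormal bundle of $C$, and let $X$ be the cone defined by $(C,N)$. Here $\nu=0$ and $h_l=\max(0,lb_0+1-g)$. Every block costs $h_l$, so $\rho(l)=\min(h_l,w(\Lambda_l))$.

In an equisingular deformation of a weighted homogeneous singularity the embedding dimension may drop \cite[\S9]{NO}. For general $(C,N)$ this does not happen, whatever the higher neighbourhoods of $C$ in $\widetilde Y$ are.

\begin{theorem}\label{th:one}
If $(C,N)$ is general, then every such $Y$ satisfies
$$e.d.(Y,o)=\sum_{l\ge1}\max\{0,\,h_l-w(\Lambda_l)\}.$$
\end{theorem}
\begin{proof}
By (\ref{th:main}) the right hand side is $e.d.(X,o)$.

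(a) Let $F^l\subset\cO_{Y,o}$ be the ideal of functions vanishing to order at least $l$ along $C$. Then $F^l/F^{l+1}$ embeds in $H^0(N^l)$. If $l\ge1$ and $H^0(N^l)\ne0$, then $H^1(N^k)=0$ for all $k>l$, because $X$ has the general Hilbert series. The theorem on formal functions gives $H^1(\widetilde Y,\cO(-(l+1)C))=0$, so the embedding is onto. Hence $\mathrm{gr}_F\,\cO_{Y,o}=G_X$.

(b) Let $R\to G_X$ be a minimal presentation by a weighted polynomial ring, and let $m$ be the largest degree of a variable. We claim that $R_l\to(G_X)_l$ is bijective for $l\le m$.

Suppose that $w(\Lambda_l)>h_l$ for some $l$. Then $\emptyset\ne\Lambda_l\subset\Lambda_{l+1}$. On passing from $l$ to $l+1$, each $w_a$ grows by at least $b_0$, while $h_{l+1}=h_l+b_0$. So the inequality persists in all higher degrees. Since $Q(m)>0$, it follows that $w(\Lambda_l)\le h_l$ for all $l\le m$. By (\ref{th:main}), $\mu$ is injective in these degrees.

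Now use induction on $l\le m$, and let $R_+$ be the ideal generated by the variables. By the claim in lower degrees, $\mu$ factors through a surjection $\bigoplus_aW_a\to(R_+^2)_l$. So $(R_+^2)_l$ maps isomorphically onto $(\m_X^2)_l$. The variables of degree $l$ map to a basis of a complement, and the claim follows.

(c) Lift the generators of $G_X$ to $\cO_{Y,o}$. The filtration $F$ defines the maximal--adic topology, so by (a) the lifts give a surjection from the power series ring $\widehat R$ onto $\widehat\cO_{Y,o}$. Suppose that an element of the kernel has a non--zero linear part. Its weighted initial form has degree at most $m$ and vanishes in $G_X$, which contradicts (b). Hence the presentation is minimal, and $e.d.(Y,o)=e.d.(X,o)$.
\end{proof}

\end{document}
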